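\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Tors}{\mathsf{Tors}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\cd}{\mathrm{cd}}
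\newcommand{\covdim}{\mathrm{covdim}}
\newcommand{\cohdim}{\mathrm{cohdim}}
\newcommand{\etale}{\mathrm{\acute{e}t}}

\begin{document}

\title{Compact models and the covering dimension of a topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a counterpart for toposes of the Edwards--Walsh resolution theorem. It applies to a class of coherent toposes that contains the petit \'etale topos of every countable quasi-compact quasi-separated scheme. For $n\geq 2$, such a topos receives an $\infty$-connected geometric morphism from a compact metrizable space of covering dimension at most $n$ if and only if its cohomology with supports vanishes above degree $n$. The same holds with torsion coefficients. The resulting notion of dimension recovers the Krull dimension from the Zariski topos, and the cohomological dimension of a profinite group from its classifying topos, when these are at least $2$. As the main application, a variety of dimension $d\geq1$ over a countable algebraically closed field of any characteristic satisfies Artin's comparison theorem with a compact metrizable space of dimension $2d$, and with none of smaller dimension. For a scheme of finite type over $\Z$ without real points, the optimal dimension is $2d+1$.
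\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A complex variety $X$ of dimension $d$ has topological dimension $2d$ in a literal sense. The space $X(\mathbb{C})$ has covering dimension $2d$, and by Artin's comparison theorem the geometric morphism $\Sh(X(\mathbb{C}))\to X_\etale$ identifies finite coverings and constructible cohomology on the two sides, over every \'etale $X$-scheme of finite type. Varieties in characteristic $p$ are also thought of as $2d$-dimensional, and number rings as $3$-dimensional \cite{mazur}, but here the evidence is cohomological. In this article we show that spaces of these dimensions exist.

Our starting point is the work of Hemelaer \cite{hemelaer}, who defines a dimension for Grothendieck toposes using smallest $n$-pure subtoposes. One of his aims is to give schemes a topological dimension. He obtains $2d$ for varieties in characteristic $0$ and $2$ for $\Spec(\Z)$, and he leaves positive characteristic open. His invariant can differ from covering dimension: for the rational line it equals $1$. We use his notion of pure geometric morphism to ask directly for the covering dimension of a topos $\E$. How small can the dimension of a compact metrizable space $K$ be, if there is a geometric morphism $\Sh(K)\to\E$ that preserves the cohomology of every slice?

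We call such a space an \emph{$\A$-model} of $\E$, where $\A$ is the class of abelian coefficients that we allow, for example all abelian groups or all torsion groups. In degrees $0$ and $1$ we always allow arbitrary sheaves of sets and of groups. We write $\covdim_\A(\E)$ for the least dimension of an $\A$-model, and $\cohdim_\A(\E)$ for the highest degree in which a pair of quasi-compact open subtoposes has nonzero relative cohomology with coefficients in $\A$. Our main result, Theorem \ref{thm:main}, states that
\begin{equation*}
\cohdim_\A(\E)~\leq~\covdim_\A(\E)~\leq~\max\{2,\cohdim_\A(\E)\}.
\end{equation*}
It holds for all \emph{approximately finite} toposes, meaning sequential limits of toposes $\Set^{C}$ with $C$ a finite category whose arrows are monomorphisms.

The \'etale topos of a scheme of finite type over $\Z$, or over a countable field, is approximately finite. For a variety $X$ of dimension $d\geq 1$ over $\overline{\mathbb{F}}_p$, we obtain a compact metrizable space $K$ of dimension $2d$, and a local homeomorphism $K_U\to K$ for each \'etale $U\to X$. The space $K_U$ has the same finite coverings as $U$, including the wildly ramified ones, and the same cohomology for all torsion sheaves on $X$, including $p$-torsion. No smoothness, properness or liftability is needed. For a scheme of finite type over $\Z$ without real points, the same holds in dimension $2d+1$. Both dimensions are optimal (Theorem \ref{thm:etale}).

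The closest classical result is the theorem of Edwards and Walsh: a compact metrizable space of integral cohomological dimension $n$ is a cell-like image of one of covering dimension $n$ \cite{walsh} \cite[Theorem 8.5]{dranishnikov}. For toposes, Joyal and Moerdijk \cite{joyal-moerdijk} constructed acyclic covers by locales, and Butz and Moerdijk \cite{butz-moerdijk} by topological spaces when there are enough points. These covers are not Hausdorff in general and come with no bound on the dimension. In arithmetic, Kucharczyk and Scholze \cite{kucharczyk-scholze} realized the Galois theory and Galois cohomology of a field containing $\mathbb{Q}(\mu_\infty)$ by a compact Hausdorff space, and Deninger \cite{deninger} constructed related dynamical systems for arithmetic schemes. Their spaces are infinite-dimensional. They are also canonical, whereas ours depend on choices. We make no claim about functoriality or about Frobenius flows.

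From Edwards and Walsh we take the idea of forming an inverse limit of $n$-skeleta along maps that kill the top homology. The obstruction theory involved goes back to Eilenberg and Ganea \cite{eilenberg-ganea}. The new difficulty is that $\Sh(K)\to\E$ is far from proper. We need the cohomology of non-compact subsets of $K$, and this does not commute with inverse limits. We therefore use skeleta that are filled by directed paths, and maps that preserve these paths. The relevant open sets then have compact exhaustions along which the cohomology does not change. The obstructions to finding such maps lie in Baues--Wirsching cohomology, and we show that cohomology with supports controls them.

\subsection{Outline of the article}

In Section 2, we introduce approximately finite toposes and the two notions of dimension. In Section 3, we relate cohomology with supports to Baues--Wirsching cohomology. In Section 4, we construct the directed skeleta and the maps between them.

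In Section 5, we show that their inverse limit is a model. In Section 6, we prove the lower bound, deduce the main theorem, and compare with the dimension of \cite{hemelaer}.

In Section 7, we estimate the dimension in terms of points and give first examples. In Section 8, we treat petit \'etale toposes.

\section{Approximately finite toposes and their models}

\subsection{Sheaves of spaces}

A \emph{compactum} is a compact metrizable space, and its dimension is its covering dimension. To treat abelian and nonabelian cohomology together, we use hypercomplete sheaves of spaces. These are modelled by simplicial objects as in \cite[Section 3]{hemelaer}, and for $\Set^C$ they are the functors from $C$ to spaces. Mapping spaces $\Map$, sections $\Gamma$, limits and colimits are derived. Thus $\HH^q(\E/U,G)=\pi_0\Map(U,K(G,q))$.

We use the following standard facts about uniformly truncated sheaves, see \cite[\S7.1, \S7.3]{lurie}.
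\begin{enumerate}
\item[(T1)] On a compactum, $\Gamma$ commutes with filtered colimits. If $Y=\varprojlim Y_j$ is a limit of compacta with projections $p_j$, and $\G_j$ is a compatible system of sheaves, then $\Gamma(Y,\varinjlim p_j^*\G_j)\simeq\varinjlim\Gamma(Y_j,\G_j)$.
\item[(T2)] For a map of compacta, the stalk of a direct image is the space of sections over the fibre.
\item[(T3)] Sections of a constant sheaf on a compactum are homotopy invariant.
\item[(T4)] If $Y=\bigcup Q_k$ with each $Q_k$ a compactum contained in the interior of $Q_{k+1}$, then $\Gamma(Y,\G)\simeq\varprojlim\Gamma(Q_k,\G)$.
\end{enumerate}

\subsection{Approximately finite toposes}

\begin{definition}
A coherent topos $\E$ is \textbf{approximately finite} if there is a sequence $C_1\leftarrow C_2\leftarrow\cdots$ of finite categories, in which every arrow is a monomorphism, such that the pretopos of coherent objects of $\E$ is the colimit of the pretoposes $\Fin^{C_j}$.
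\end{definition}

In this case $\E$ is the limit of the toposes $\Set^{C_j}$. We write $\theta_j$ for the projections. A functor on $C_i$, its restrictions to $C_j$ for $j\geq i$, and its inverse image in $\E$ will be denoted by the same letter. The representable functors generate $\E$. They have injective transition maps, so they are \emph{decidable}: their diagonals have complements.

Let $U:C_i\to\Fin$. We recall two facts from \cite[Expos\'e VI, \S5, \S8]{sga4}. They hold for sheaves of sets if $q=0$, of groups if $q\leq 1$, and of abelian groups for all $q$. The case of groups follows from that of sets by describing torsors with cocycles on coherent covers.
\begin{enumerate}
\item[(C1)] If $G$ is defined on $C_i$, then $\HH^q(\E/U,G)=\varinjlim_j\HH^q(\Set^{C_j}/U,G)$.
\item[(C2)] The functor $\HH^q(\E/U,-)$ commutes with filtered colimits, and every $G$ in $\E$ is the colimit of the $\theta_j^*\theta_{j*}G$.
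\end{enumerate}

For \'etale toposes, approximation by finite categories is a form of the exodromy theorem of Barwick, Glasman and Haine \cite{exodromy}. We prove the version that we need.

\begin{proposition}\label{prop:af}
Let $\E$ be a coherent topos whose category of coherent objects is essentially countable. Suppose that $\E$ is generated by decidable coherent objects, each having stalks of bounded finite size. Then $\E$ is approximately finite.
\end{proposition}
\begin{proof}
Every coherent object has stalks of bounded size, and $\E$ has enough points by Deligne's theorem. Exhaust a skeleton of the category of decidable coherent objects by finite subgraphs $D_1\subseteq D_2\subseteq\cdots$. Taking stalks at a point $x$ gives a diagram $x|D_j$ of finite sets, and only finitely many isomorphism classes occur. Let $C_j$ have representatives of these classes as objects, and the levelwise injective maps of diagrams as arrows. Restriction gives functors $C_{j+1}\to C_j$.

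For $c$ in $C_j$, let $H_c$ be the object of $\E$ of levelwise injective maps from the constant diagram $c$ to the diagram $D_j$. It is a complemented subobject of a finite product of vertices of $D_j$, and its stalk at $x$ is $C_j(c,x|D_j)$. So $c\mapsto H_c$ is flat and defines a geometric morphism $\theta_j:\E\to\Set^{C_j}$ with $(\theta_j^*F)_x=F(x|D_j)$. The $\theta_j$ are compatible, since inverse images preserve finite limits and complements. We get a morphism of pretoposes from $\varinjlim\Fin^{C_j}$ to the coherent objects, sending the evaluation functor $\mathrm{ev}_d$ to $d$.

This morphism is conservative, and every coherent object is a quotient of an object in its image. It is therefore an equivalence as soon as it is surjective on subobjects \cite[\S7.1]{makkai-reyes}. By taking images, it is enough to consider a coherent subobject $S\subseteq H_c$. For large $k$, the graph $D_k$ contains $S$ and the coordinate projections of $S$. These define a natural transformation $\mathrm{ev}_S\to C_j(c,-)$ of functors on $C_k$, whose image is sent to $S$.
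\end{proof}

\subsection{Models}

Throughout, $\A$ is either the class $\Ab$ of all abelian groups, or the class $\Tors_L$ of torsion groups whose elements have orders divisible only by primes in a given set $L$. We write $\Tors$ if $L$ contains all primes. An abelian sheaf is \emph{in $\A$} if its stalks are. By (C2), such a sheaf on an approximately finite topos is built by filtered colimits from functors on the $C_j$ with finitely generated values in $\A$.

\begin{definition}\label{def:model}
An \textbf{$\A$-model} of $\E$ is a compactum $K$ with a geometric morphism $\rho:\Sh(K)\to\E$ such that
\begin{equation*}
\HH^q(\E/U,G)\longrightarrow\HH^q(\Sh(K)/\rho^*U,\rho^*G)
\end{equation*}
is bijective for every object $U$ of $\E$, in each of the following cases: $q=0$ and $G$ is any object; $q=1$ and $G$ is any group object; $q$ is arbitrary and $G$ is an abelian sheaf in $\A$.
\end{definition}

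In the language of \cite[Section 6]{hemelaer}, $\rho$ is pure with respect to these objects $K(G,q)$. For $\A=\Ab$ this means that $\rho$ is $\infty$-connected. Equivalently, the derived units $K(G,q)\to R\rho_*\rho^*K(G,q)$ are equivalences, which can be tested on a generating family. Note that $\rho^*$ is in particular fully faithful.

\begin{definition}
The \textbf{covering dimension} $\covdim_\A(\E)$ is the least dimension of an $\A$-model of $\E$, or $\infty$ if there is no finite-dimensional one. We write $\cohdim_\A(\E)$ for the supremum of the integers $q$ such that
\begin{equation*}
\HH^q(\E/U,\E/V;M)\neq0
\end{equation*}
for some coherent subterminal objects $V\subseteq U\subseteq 1$ and some sheaf $M$ in $\A$.
\end{definition}

The relative group here is the cohomology of $\E/U$ with supports in the closed complement of $V$.

\section{Cohomology of factorizations}

\subsection{Natural systems}

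We recall some notions from \cite{baues-wirsching}. The category $\Tw(C)$ has the arrows of $C$ as objects, and a morphism $(u,v):f\to vfu$ for each $u,v$ for which the composite exists. A \emph{natural system} is a functor $D:\Tw(C)\to\Ab$.

A \emph{$k$-chain} is a sequence $e=(f_1,\dots,f_k)$ of composable arrows, with identities allowed. Its composite is $\bar e=f_k\cdots f_1$. A $0$-chain is an object, and its composite is the identity. The \emph{bar complex} of a category is free on its chains, with $\partial e=\sum_{i=0}^k(-1)^id_ie$.

For $f:a\to b$, let $\Fact(f)$ be the category of factorizations $a\to c\to b$ of $f$, and let $B_*(f)$ be its bar complex. Then $B_k$ is the free natural system with one generator in $B_k(\bar e)$ for each $k$-chain $e$ of $C$. Since $\Fact(f)$ has an initial and a terminal object, $B_*$ is a free resolution of $\Z$. So $\HH^*(\Tw(C),D)$ is computed by the cochain groups $\prod_eD(\bar e)$.

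\subsection{Relation to cohomology with supports}

A subterminal object of $\Set^C$ is a \emph{cosieve}, that is, a full subcategory containing the target of every arrow whose source it contains. For cosieves $V\subseteq U$ and a functor $M:C\to\Ab$, define a natural system by
\begin{equation*}
M_{U,V}(x\to y)=\begin{cases}M(y)&\text{if }x\in U\setminus V,\\0&\text{otherwise.}\end{cases}
\end{equation*}
Its cochains are the cochains of $U$ with values in $M$ that vanish on $V$. Hence
\begin{equation}\label{eq:pairs}
\HH^*(\Tw(C),M_{U,V})=\HH^*(U,V;M),
\end{equation}
compatibly with pullback along functors.

\begin{proposition}\label{prop:bw}
Let $\E$ be approximately finite with $\cohdim_\A(\E)\leq n$. For every natural system $D$ on $C_i$ with values in $\A$, we have
\begin{equation*}
\varinjlim_j\HH^{n+1}(\Tw(C_j),D)=0.
\end{equation*}
\end{proposition}
\begin{proof}
All endomorphisms in $C_i$ are invertible, because they are monomorphisms in a finite category. The same then holds in $\Tw(C_i)$. So $D$ has a finite filtration whose graded pieces are each supported on one isomorphism class. By the long exact sequence, we may assume that $D$ is supported on the class of $f:a\to b$.

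The automorphism group of $f$ in $\Tw(C_i)$ is $\Delta=\{(u,v):vfu=f\}$. Since $f$ is a monomorphism, $(u,v)\mapsto v$ embeds $\Delta$ in $\Aut(b)$. Let $M$ be the functor on $C_i$ supported on the class of $b$, with
\begin{equation*}
M(b)=\mathrm{Ind}_\Delta^{\Aut(b)}D(f).
\end{equation*}
Let $U$ be the cosieve generated by $a$, and let $V$ be the cosieve obtained from $U$ by removing the class of $a$.

The system $M_{U,V}$ is supported on the arrows $x\to y$ with $x\cong a$ and $y\cong b$. All morphisms of $\Tw(C_i)$ between such arrows are invertible, so $M_{U,V}$ splits as a direct sum over their isomorphism classes. Its value at $f$ is $M(b)$ restricted to $\Delta$, which has $D(f)$ as a direct summand. Thus $D$ is a direct summand of $M_{U,V}$. By \eqref{eq:pairs} and (C1), the colimit in the statement is a direct summand of $\HH^{n+1}(\E/U,\E/V;M)=0$.
\end{proof}

\section{Directed skeleta}

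In this section, $n\geq2$ is fixed and all categories are finite. The spaces $W_f$ below are a non-unital version of the Boardman--Vogt construction \cite{boardman-vogt}, whose cubes go back to Adams \cite{adams}. The directed skeleta are globular complexes in the spirit of Gaucher and Goubault \cite{gaucher-goubault}.

\subsection{Spaces of strings}

For an arrow $f$ of $C$, let $W_f$ be the space of strings
\begin{equation*}
(f_1,t_1,f_2,\dots,t_{k-1},f_k),\qquad k\geq1,\quad f_k\cdots f_1=f,\quad t_i\in[0,1],
\end{equation*}
modulo the relation $(\dots,f_i,0,f_{i+1},\dots)=(\dots,f_{i+1}f_i,\dots)$. It is contractible, by scaling all $t_i$ to $0$. Strings can be concatenated by $w\cdot w'=(w,1,w')$.

Each $k$-chain $e$ with $k\geq 1$ gives a cube $[e]:[0,1]^{k-1}\to W_{\bar e}$. Every point of $W_f$ is uniquely a concatenation of interior points of such cubes. The products of these open cubes are the cells of a countable CW structure on $W_f$.

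Let $P_f\subseteq W_f$ be the subcomplex in which only chains of at most $n$ arrows occur as factors. It contains the $(n-1)$-skeleton, so \emph{$P_f$ is $(n-2)$-connected}.

A \emph{length function} is a family of continuous maps $\lambda:P_f\to(0,\infty)$ with $\lambda(w\cdot w')=\lambda(w)+\lambda(w')$. An example is $1+\sum t_i$.

\subsection{Realization}

Fix a length function. We construct a finite CW complex $|C|$, the \textbf{directed skeleton}, together with maps
\begin{equation*}
\gamma:P_f\times[0,1]\longrightarrow|C|.
\end{equation*}
The vertices are the objects of $C$. We require that $\gamma(w,-)$ runs from the source to the target of $f$. We also require that $\gamma(w\cdot w',-)$ is the path $\gamma(w,-)$ followed by $\gamma(w',-)$, with durations in the ratio $\lambda(w):\lambda(w')$.

For $1\leq k\leq n$ and each $k$-chain $e$, we attach a $k$-cell with characteristic map
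\begin{equation*}
\chi_e:[0,1]^{k-1}\times[0,1]\to|C|,\qquad\chi_e(t,\tau)=\gamma([e](t),\tau).
\end{equation*}
The two requirements determine $\chi_e$ on the boundary, continuously, in terms of shorter chains. This defines $|C|$ and $\gamma$ by induction on $k$. The \emph{source} and \emph{target} of a cell are those of its chain.

The maps $\gamma$ are cellular. On cellular chains, we write $s(z)=\gamma_*(z\times[0,1])$.

\begin{lemma}\label{lem:bar}
The cellular chain complex of $|C|$ is the bar complex in degrees at most $n$. If $C$ has a terminal object, then $|C|$ is $(n-1)$-connected and $\HH_n(|C|)$ is generated by the boundaries of the $(n+1)$-chains.
\end{lemma}
\begin{proof}
For an $l$-dimensional cell $[e_1]\cdots[e_r]$ of $P_f$, the chain $s([e_1]\cdots[e_r])$ is the sum of those $e_i$ that have $l+1$ arrows. For a $k$-chain $e$ with $2\leq k\leq n+1$, we have
\begin{equation*}
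\partial[e]=\sum_{i=1}^{k-1}(-1)^i\big([d_ie]-[f_1,\dots,f_i]\cdot[f_{i+1},\dots,f_k]\big).
\end{equation*}
Under $s$, the products contribute only $d_0e$, for $i=1$, and $d_ke$, for $i=k-1$. So
\begin{equation}\label{eq:boundary}
s(\partial[e])=\sum_{i=0}^k(-1)^id_ie=\partial e.
\end{equation}
For $k\leq n$ the left side is the cellular boundary of the cell $e$, because the faces $\tau=0$ and $\tau=1$ are collapsed. The case $k=1$ is clear.

The $2$-cells impose the same relations on edge paths as in the nerve of $C$. So if $C$ has a terminal object, then $|C|$ is simply connected and the bar complex is exact in positive degrees. The remaining statements follow from the Hurewicz theorem.
\end{proof}

A functor $u:T\to C$ has \emph{unique lifting of factorizations} if $\Fact(f)\to\Fact(uf)$ is an isomorphism for each arrow $f$ of $T$. Examples are discrete fibrations, discrete opfibrations and their composites, such as $C/c\to C$ and $\Fact(f)\to C$. In this case $P_f=P_{uf}$. We always give $T$ the induced length function, and we obtain a map $|T|\to|C|$ that takes the cell $e$ to the cell $ue$.

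In particular, $|\Fact(f)|$ has chain complex $B_{\leq n}(f)$. We identify $P_f$ with the space of strings from the initial to the terminal object of $\Fact(f)$. Then $s$ sends cellular chains of $P_f$ to $B_*(f)$. We write $Z=\ker(B_n\to B_{n-1})$, so that $Z(f)=\HH_n(|\Fact(f)|)$.

\begin{lemma}\label{lem:spherical}
Every element of $Z(f)$ equals $s(\beta_*[S^{n-1}])$ for some map $\beta$ from $S^{n-1}$ to the $(n-1)$-skeleton of $P_f$.
\end{lemma}
\begin{proof}
This skeleton is connected, so the elements of the stated form are a subgroup. The group $Z(f)$ is generated by the $\partial e$ for $(n+1)$-chains $e$ of $\Fact(f)$. Let $u$ be the arrow from the initial object to the source of $e$, and $v$ the arrow from the target of $e$ to the terminal object. Put $\beta(t)=(u)\cdot[e](t)\cdot(v)$ for $t\in\partial[0,1]^n$. As $n\geq2$, the factors $(u)$ and $(v)$ contribute nothing under $s$, and \eqref{eq:boundary} gives $\partial e$.
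\end{proof}

\subsection{Refinements}

\begin{definition}
A \textbf{refinement} over a functor $r:C'\to C$ is a family of cellular maps $\phi:P_f\to P_{rf}$, for the arrows $f$ of $C'$, that preserves concatenation.
\end{definition}

Given a length function $\lambda$ for $C$, we equip $C'$ with $\lambda\circ\phi$. Then there is a cellular map
\begin{equation*}
|\phi|:|C'|\to|C|,\qquad\gamma(w,\tau)\mapsto\gamma(\phi(w),\tau).
\end{equation*}
Suppose that $T'\to C'$ and $T\to C$ have unique lifting of factorizations and that $T'\to T$ lies over $r$. The same maps $\phi$ then form a refinement over $T'\to T$, and the resulting map $|T'|\to|T|$ is natural in these data.

Applied to $\Fact(f)\to\Fact(rf)$, this gives a chain map $\phi_*:B'_{\leq n}\to r^*B_{\leq n}$ of natural systems, where primes refer to $C'$. In positive degrees it sends a generator $e$ to $s(\phi_*[e])$.

For an integer $m\geq0$, let $\kappa_m\in\HH^{n+1}(\Tw(C),Z/mZ)$ be the class of the cocycle $B_{n+1}\xrightarrow{\partial}Z\to Z/mZ$.

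\begin{proposition}\label{prop:refinement}
If $r^*\kappa_m=0$, then there is a refinement $\phi$ over $r$ with $\phi_*Z'(f)\subseteq mZ(rf)$ for every arrow $f$ of $C'$.
\end{proposition}
\begin{proof}
To give a refinement is to give it on the cubes $[e]$ of the $k$-chains, successively for $k=1,\dots,n$. At each step the values on the boundary of the cube are prescribed by shorter chains, and any cellular extension is allowed. The cubes have dimension at most $n-1$ and the spaces $P_{rf}$ are $(n-2)$-connected. So some refinement $\psi$ exists.

Since $B'_*$ is free and $r^*B_*$ is a resolution of $\Z$, the map $\psi_*$ extends to a chain map $B'_*\to r^*B_*$. This extension is homotopic to the chain map induced by $r$. Hence $r^*\kappa_m$ is represented by $\psi_*\partial$ modulo $m$. As this class is zero, there is a map $B_n'\to r^*(Z/mZ)$ that agrees with $\psi_*$ on $Z'=\partial B'_{n+1}$. By freeness it lifts to a map $\mu:B_n'\to r^*Z$.

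For each $n$-chain $e$ of $C'$, Lemma \ref{lem:spherical} gives a sphere in $P_{r\bar e}$ that realizes $-\mu(e)$. Change $\psi$ in the interior of $[e]$ by adding this sphere, joined to the cube by a path in the $1$-skeleton. The result is a refinement $\phi$ with $\phi_*=\psi_*-\mu$ on $B_n'$. On $Z'$ this vanishes modulo $m$.
\end{proof}

\section{Construction of the model}

\subsection{Sheaves on a directed skeleton}\label{ssec:sheaves}

Let $K=|C|$ and $\widetilde K(c)=|C/c|$. The diagram $\widetilde K$ is built from cells $C(b,-)\times D^k$, one for each $k$-cell of $K$ with target $b$, and its colimit is $K$. For an open set $N\subseteq K$, let $\widetilde K_N$ be the diagram of preimages of $N$. For a functor $G$ from $C$ to spaces, put
\begin{equation*}
(\pi^*G)(N)=\Map(\widetilde K_N,G).
\end{equation*}
This is a hypercomplete sheaf, since a space is the homotopy colimit of any open hypercover \cite{dugger-isaksen}.

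Let $y$ lie in an open cell with target $b$. The usual small neighbourhoods of $y$ in the CW complex $K$ contract to $y$ by radial deformations in the cells. These deformations lift to $\widetilde K$ and retract $\widetilde K_N$ onto the fibre $C(b,-)$. Therefore
\begin{equation}\label{eq:stalk}
(\pi^*G)_y\simeq G(b).
\end{equation}
So $\pi^*$ preserves colimits and finite limits, and it is the derived inverse image of a geometric morphism $\pi:\Sh(K)\to\Set^C$.

By \eqref{eq:stalk}, the formation of $\pi^*G$ commutes with pullback along $|T|\to|C|$ if $T\to C$ has unique lifting of factorizations. A refinement $\phi$ over $r:C'\to C$ gives compatible maps $|C'/c|\to|C/rc|$, and hence a natural transformation
\begin{equation}\label{eq:lax}
|\phi|^*\pi^*G\longrightarrow\pi'^*(Gr).
\end{equation}
This one is usually not invertible.

\subsection{The inverse limit}

For the rest of this section, $\E$ is approximately finite, $n\geq2$, and $\cohdim_\A(\E)\leq n$. If $\A=\Ab$, put $m_j=0$. If $\A=\Tors_L$, choose products $m_j$ of primes in $L$ such that every such product divides $m_j$ for all large $j$.

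By Proposition \ref{prop:bw}, the class $\kappa_{m_j}$ of any category in our sequence vanishes on a later one. Passing to a subsequence and using Proposition \ref{prop:refinement}, we get refinements $\phi_j$ over $r_j:C_{j+1}\to C_j$ with
\begin{equation}\label{eq:divisible}
\phi_{j*}Z(f)\subseteq m_jZ(r_jf)\qquad\text{for every arrow $f$ of }C_{j+1}.
\end{equation}
Choose a length function for $C_1$ and pull it back along the $\phi_j$. We define
\begin{equation*}
K_j=|C_j|,\qquad K=\varprojlim(K_j,|\phi_j|),
\end{equation*}
with projections $p_j$. As a limit of finite complexes of dimension at most $n$, the space $K$ is a compactum of dimension at most $n$.

For $G$ defined on $C_i$, we use \eqref{eq:lax} to set
\begin{equation*}
\rho^*G=\varinjlim_{j\geq i}p_j^*\pi_j^*G.
\end{equation*}
These functors preserve colimits and finite limits and are compatible as $i$ varies. So they define a geometric morphism $\rho:\Sh(K)\to\E$.

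\subsection{Compactifying the \'etale spaces}

Fix a functor $U:C_i\to\Fin$ with injective transition maps. For $j\geq i$, let $T_j$ be its category of elements over $C_j$. The sets $U(c)\sqcup\{*\}$ form a presheaf on $C_j$: an element is sent to its preimage if it has one, and to $*$ otherwise. Let $T_j^+\to C_j$ be the associated discrete fibration. It contains $T_j$ as a cosieve. We put
\begin{equation*}
S_j=|T_j|~\subseteq~O_j~\subseteq~K_j^+=|T_j^+|,
\end{equation*}
where $O_j$ is the union of the open cells with target in $T_j$. The complement of $O_j$ is the subcomplex on the objects $(c,*)$, so $O_j$ is open.

The refinements give maps $K_{j+1}^+\to K_j^+$. They preserve the subcomplexes $S_j$ and the complements of the $O_j$. Let $K^+=\varprojlim K_j^+$, with projections $p_j^+$, and let $O$ be the increasing union of the open sets $(p_j^+)^{-1}(O_j)$.

\begin{lemma}\label{lem:etale}
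The map $O_j\to K_j$ is the \'etale space of $\pi_j^*U$, and $O\to K$ is the \'etale space of $\rho^*U$.
\end{lemma}
\begin{proof}
Since $T_j^+/(c,u)\cong C_j/c$, the space $K_j^+$ is a quotient of
\begin{equation*}
\coprod_c\,(U(c)\sqcup\{*\})\times\widetilde K_j(c).
\end{equation*}
Over a point of an open cell with target $b$, the fibre of $O_j$ is $U(b)$, which is also the stalk of $\pi_j^*U$. A section of $\pi_j^*U$ over $N$ is a natural, locally constant map $\sigma:(\widetilde K_j)_N\to U$. It gives a continuous section $[x]\mapsto[\sigma(x),x]$ of $O_j$ over $N$. The image is open, because its preimage in the coproduct is the graph of $\sigma$. These images cover $O_j$, which proves the first statement.

Let $y\in K$, and let $b_j$ be the target of the open cell containing $p_j(y)$. The refinements give arrows $b_j\to r_j(b_{j+1})$. The stalk of $\rho^*U$ at $y$ is the colimit of the resulting injections $U(b_j)\to U(b_{j+1})$. The fibre of $K^+$ over $y$ is the limit of the sets $U(b_j)\sqcup\{*\}$ along the partial inverses of these injections. It follows that
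\begin{equation*}
(p_j^+)^{-1}(O_j)\longrightarrow K\times_{K_j}O_j
\end{equation*}
is bijective. It is a base change of a map of compacta, so it is a homeomorphism. Thus $(p_j^+)^{-1}(O_j)$ is the \'etale space of $p_j^*\pi_j^*U$, and the inclusions between these sets are the maps \eqref{eq:lax}.
\end{proof}

\subsection{Cohomology of the compact cores}

We call a functor $G$ from $C_i$ to spaces \emph{admissible} if it is $1$-truncated, or if $G=K(M,q)$ where $M$ has finitely generated values in $\A$. In the second case $m_jM=0$ for large $j$. We keep the notation $\pi_j^*G$ for its pullbacks to spaces over $K_j$.

\begin{lemma}\label{lem:core}
For admissible $G$, the natural map
\begin{equation*}
\varinjlim_j\Map_{C_j}(U,G)\longrightarrow\varinjlim_j\Gamma(S_j,\pi_j^*G)
\end{equation*}
is an equivalence.
\end{lemma}
\begin{proof}
Put $\widetilde S_j(t)=|T_j/t|$. By Subsection \ref{ssec:sheaves}, the $j$th map is
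\begin{equation*}
\Map_{T_j}(1,G)\longrightarrow\Map_{T_j}(\widetilde S_j,G).
\end{equation*}
The spaces $\widetilde S_j(t)$ are simply connected by Lemma \ref{lem:bar}. This settles the $1$-truncated case.

Now let $G=K(M,q)$ and $H_j=\HH_n(\widetilde S_j)$. The cellular chain complexes fit into compatible distinguished triangles $H_j[n]\to C_*(\widetilde S_j)\to\Z$ of functors on $T_j$. So it suffices to prove that $\varinjlim_j\mathrm{Ext}^*_{T_j}(H_j,M)=0$.

The group $H_{j+1}(t)$ is generated by boundaries $\partial e$ of $(n+1)$-chains in $T_{j+1}/t$. Each of these comes from $Z(\bar e)$. The functor $T_{j+1}/t\to C_{j+1}$ has unique lifting of factorizations, so \eqref{eq:divisible} applies, and the image of $H_{j+1}$ in the pullback of $H_j$ is divisible by $m_j$. The groups $H_j(t)$ are torsion-free. Hence this map is $m_j$ times a natural transformation. It induces zero on the $\mathrm{Ext}$-groups as soon as $m_jM=0$.
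\end{proof}

\subsection{Collars}

We say that $Q\subseteq K_j^+$ is \emph{forward closed} if $\gamma(w,\tau)\in Q$ implies $\gamma(w,\tau')\in Q$ for all $\tau'\geq\tau$. The preimage of a forward closed set under $K_{j+1}^+\to K_j^+$ is forward closed. This is the reason for working with refinements.

\begin{lemma}\label{lem:collar}
Let $Q$ be compact and forward closed, with $S_j\subseteq Q\subseteq O_j$. Then $\Gamma(Q,\pi_j^*G)\to\Gamma(S_j,\pi_j^*G)$ is an equivalence for every truncated $G$.
\end{lemma}
\begin{proof}
Build $K_j^+$ from $S_j$ by adding cells one at a time, in order of dimension, and intersect each stage with $Q$. Let $Q^-\subseteq Q^+$ be two consecutive intersections. They can differ only if the added cell $e$ has its target $b$ in $T_j$ and its source outside $T_j$.

Let $Y=\chi_e^{-1}(Q)$, and let $Y'$ be the intersection of $Y$ with the boundary of the cube. Both sets contain the face $\tau=1$ and avoid the face $\tau=0$. Both are stable under increasing $\tau$. So both deformation retract onto the face $\tau=1$, and they are contractible.

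The characteristic map of $e$ lifts to $|T_j^+/b|$. Evaluation on this lift gives a map from $\chi_e^*\pi_j^*G$ to the constant sheaf $G(b)$, and by \eqref{eq:stalk} it is an equivalence on the interior of the cube. We obtain a square
\begin{equation*}
\begin{array}{ccc}
\Gamma(Q^+,\pi_j^*G)&\longrightarrow&\Gamma(Q^-,\pi_j^*G)\\
\downarrow&&\downarrow\\
\Gamma(Y,G(b))&\longrightarrow&\Gamma(Y',G(b)).
\end{array}
\end{equation*}
It comes from a square of sheaves on $Q^+$, whose stalks we compute by (T2). At a point of $Q^-$ the two horizontal maps are equivalences. At any other point the two vertical maps are. So the square is cartesian. Its bottom map is an equivalence by (T3), and hence so is its top map.
\end{proof}

\begin{lemma}\label{lem:height}
There is a continuous function $h_j:K_j^+\to[0,1]$ that is nondecreasing along every path $\gamma(w,-)$, equals $1$ on $S_j$, and is positive exactly on $O_j$.
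\end{lemma}
\begin{proof}
Put $h_j=1$ on $S_j$ and $h_j=0$ outside $O_j$. The remaining cells have source outside $T_j$ and target in $T_j$, and we treat them in order of dimension. On a $1$-cell, put $h_j=\tau$. On a $k$-cell with $k\geq2$, regard $[0,1]^{k-1}$ as the cone on its boundary, with points $at$ for $a\in[0,1]$ and $t$ in the boundary. Put
\begin{equation*}
h_j(\chi_e(at,\tau))=a\,h_j(\chi_e(t,\tau))+(1-a)\tau.
\end{equation*}
This extends the boundary values, is nondecreasing in $\tau$, and is positive on the open cell.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:construction}
The geometric morphism $\rho:\Sh(K)\to\E$ is an $\A$-model.
\end{theorem}
\begin{proof}
The objects $U$ considered above generate $\E$. By Lemma \ref{lem:etale}, we have to show that
\begin{equation*}
\Map_\E(U,G)\longrightarrow\Gamma(O,\rho^*G)
\end{equation*}
is an equivalence for each Eilenberg--Mac Lane object $G$ allowed in Definition \ref{def:model}.

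Consider the compact sets $Q=\{h_jp_j^+\geq\varepsilon\}\subseteq O$, for $j\geq i$ and $0<\varepsilon\leq1$. Every compact subset of $O$ lies in the interior of one of them. By (T4), it is enough to show that
\begin{equation}\label{eq:compare}
\Map_\E(U,G)\longrightarrow\Gamma(Q,\rho^*G)
\end{equation}
is an equivalence for each such $Q$. Both sides commute with filtered colimits of the coefficient sheaves, by (C2) and (T1). So after increasing $i$ we may assume that $G$ is admissible.

For large $k$, let $Q_k\subseteq K_k^+$ be the preimage of $\{h_j\geq\varepsilon\}$. Then $Q=\varprojlim Q_k$. Each $Q_k$ is compact and forward closed, and $S_k\subseteq Q_k\subseteq O_k$. Using (T1) and Lemma \ref{lem:collar}, we find
\begin{equation*}
\Gamma(Q,\rho^*G)\simeq\varinjlim_k\Gamma(Q_k,\pi_k^*G)\simeq\varinjlim_k\Gamma(S_k,\pi_k^*G).
\end{equation*}
By (C1), the source of \eqref{eq:compare} is $\varinjlim_k\Map_{C_k}(U,G)$. The inclusion $S_k\subseteq O_k$ corresponds to the tautological section $(c,u)\mapsto u$ of $U$ over $T_k$. So under these identifications \eqref{eq:compare} is the equivalence of Lemma \ref{lem:core}.
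\end{proof}

\section{Covering dimension and cohomological dimension}

\subsection{The lower bound}

On an $n$-dimensional compactum, cohomology with supports can be nonzero in degree $n+1$. This already happens at a point of the Cantor set. For sheaves coming from $\E$, a countability argument excludes it.

\begin{proposition}\label{prop:lower}
Let $\E$ be approximately finite, with an $\A$-model $(K,\rho)$ of dimension at most $n$. Let $V\subseteq U$ be decidable coherent objects and let $M$ be a sheaf in $\A$. Then $\HH^q(\E/U,\E/V;M)=0$ for $q>n$.
\end{proposition}
\begin{proof}
By (C2), we may assume that $M$ is a functor on some $C_i$ with finitely generated values. Then the groups in the statement are countable by (C1).

Let $Y'\subseteq Y$ be the \'etale spaces of $\rho^*V\subseteq\rho^*U$. As $U$ is decidable, $Y$ is Hausdorff. Its fibres have bounded size, and over the set where they have a given size, $Y$ is a finite covering. So $Y$ is Lindel\"of. Being locally homeomorphic to $K$, it is second countable, locally compact and of dimension at most $n$. The sheaf $M$ is covered by countably many representables, so the \'etale space of $\rho^*M$ is second countable as well.

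Choose compact exhaustions $Q_k'\subseteq Q_k$ of $Y'$ and $Y$, and put
\begin{equation*}
N_k^q=\HH^q(Q_k,Q_k';\rho^*M).
\end{equation*}
These groups vanish for $q>n$. They are also countable. Indeed, $\rho^*M$ has only countably many sections over any compact subset of $Y$, and \v{C}ech cohomology can be computed with a sequence of finite open covers in which the closures of each cover refine the previous one.

Since $\rho$ is a model, $\HH^q(\E/U,\E/V;M)=\HH^q(Y,Y';\rho^*M)$. By (T4) and the Milnor sequence, this group is zero for $q>n+1$, and it is $\varprojlim^1_kN_k^n$ for $q=n+1$. By a theorem of Gray \cite{gray}, the $\varprojlim^1$ of a tower of countable groups is either zero or uncountable. Here it is countable, so it is zero.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\E$ be an approximately finite topos, and let $\A$ be $\Ab$ or $\Tors_L$. Then
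\begin{equation*}
\cohdim_\A(\E)\leq\covdim_\A(\E)\leq\max\{2,\cohdim_\A(\E)\}.
\end{equation*}
In particular, for $n\geq2$ the following are equivalent:
\begin{enumerate}
\item there is an $\infty$-connected geometric morphism $\Sh(K)\to\E$, with $K$ a compact metrizable space of covering dimension at most $n$;
\item $\HH^q(\E/U,\E/V;M)=0$ for all $q>n$, all coherent $V\subseteq U\subseteq1$ and all abelian sheaves $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Subterminal objects are decidable, so Proposition \ref{prop:lower} gives the first inequality. The second is Theorem \ref{thm:construction}.
\end{proof}

We do not know whether $\cohdim_\A(\E)=1$ implies $\covdim_\A(\E)=1$ for $\A=\Ab$ or $\A=\Tors$.

\subsection{Relation to the smallest $n$-pure subtopos}

In \cite[Section 7]{hemelaer}, $\dim(\E)$ is the least $n$ such that every $(n-1)$-pure monomorphism in $\E$ is $k$-pure for all $k$. We take $\Set$ as the base topos.

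\begin{corollary}
Let $\E$ be approximately finite and Noetherian, meaning that subobjects of coherent objects are coherent. Then $\dim(\E)\leq\max\{2,\covdim_{\Ab}(\E)\}$.
\end{corollary}
\begin{proof}
Let $n$ be the right side, which we may assume to be finite, and let $\iota:V\hookrightarrow U$ be $(n-1)$-pure. By the characterization of purity through higher direct images \cite[Section 6]{hemelaer}, we need $R^q\iota_*A=0$ for all $q\geq n$ and all abelian groups $A$. This sheaf is associated to the presheaf
\begin{equation*}
U'\mapsto\HH^{q+1}(\E/U',\E/(U'\times_UV);A)
\end{equation*}
on decidable coherent objects $U'$ over $U$. That presheaf is zero by Proposition \ref{prop:lower}.
\end{proof}

\section{Calculation techniques}

\subsection{Chains of points}

The automorphism group of a point of an approximately finite topos is profinite, through its action on the stalks of coherent objects. For a profinite group, we write $\cd_\A$ for the cohomological dimension with respect to discrete modules in $\A$. So $\cd_\Tors$ is the usual and $\cd_\Ab$ the strict cohomological dimension. The number $\cd_\A$ does not increase when passing to a closed subgroup \cite[I, \S3]{serre}.

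\begin{proposition}\label{prop:chains}
For an approximately finite topos $\E$, we have
\begin{equation*}
\cohdim_\A(\E)\leq\sup\big(p+\cd_\A\Aut(x_p)\big),
\end{equation*}
where the supremum runs over all chains $x_0\to\dots\to x_p$ of non-invertible morphisms of points, with $p\geq 0$.
\end{proposition}
\begin{proof}
Let $V\subseteq U\subseteq1$ and $M$ be defined on $C_i$, and let $V_j\subseteq U_j$ be the corresponding cosieves in $C_j$. We use the classifying diagram of Rezk \cite{rezk}. For $c$ in $U_j$, consider the bisimplicial set of functors $[p]\times[q]\to U_j/c$ that invert the arrows in the second direction. For each fixed $q$ it is the nerve of a category equivalent to $U_j/c$, so it is contractible. As $c$ varies, its chains form a free resolution of the constant functor $\Z$.

Let $N_{p,j}$ be the groupoid of $p$-chains in $U_j$ with source outside $V_j$. The resolution gives a spectral sequence converging to $\HH^{p+q}(U_j,V_j;M)$, natural in $j$. Its term $E_1^{p,q}$ is the normalized part of $\HH^q(N_{p,j},M)$, where $M$ is evaluated at the target of a chain. Each degeneracy functor is an equivalence onto the components in which a given arrow is invertible. So the normalized classes are those supported on chains of non-invertible arrows.

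Let $\xi$ be such a class, and suppose that it is nonzero at all later stages. Each $N_{p,j}$ has finitely many components. By K\"onig's lemma, there is a compatible system of chains $\sigma_j$ on whose components $\xi$ is nonzero. This system defines a chain $x_0\to\dots\to x_p$ of non-invertible morphisms of points of $\E$. Moreover, $\xi$ gives a nonzero class in the degree $q$ cohomology of $\varprojlim\Aut(\sigma_j)$. Since all arrows are monomorphisms, this group is a closed subgroup of $\Aut(x_p)$. Thus $q\leq\cd_\A\Aut(x_p)$.

So in the colimit over $j$, the term $E_1^{p,q}$ vanishes whenever $p+q$ exceeds the supremum. We conclude by (C1) and (C2).
\end{proof}

\subsection{Example: profinite groups}

Let $G$ be a second countable profinite group. The topos of continuous $G$-sets is approximately finite, and its only subterminal objects are $0$ and $1$. By Theorem \ref{thm:main}, its covering dimension is $\cd_\A(G)$ whenever this number is at least $2$.

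\subsection{Example: Zariski toposes}

\begin{proposition}
Let $X$ be a Noetherian scheme with countably many points and of Krull dimension $d\geq2$. Then $\covdim_\Ab(\Sh(X))=d$.
\end{proposition}
\begin{proof}
Proposition \ref{prop:af} applies, with the open subsets as generators. Points have no nontrivial automorphisms, so $\cohdim_\Ab(\Sh(X))\leq d$ by Proposition \ref{prop:chains}.

If $\mathcal{O}_{X,x}$ has dimension $c$, then $\HH^c_{\mathfrak m_x}(\mathcal{O}_{X,x})\neq0$ by Grothendieck's nonvanishing theorem. This group is the colimit of the groups $\HH^c(U,U\setminus\overline{\{x\}};\mathcal{O}_X)$ over the open neighbourhoods $U$ of $x$. So $\cohdim_\Ab(\Sh(X))=d$, and we apply Theorem \ref{thm:main}.
\end{proof}

By contrast, $\dim(\Sh(X))=0$ for irreducible $X$ \cite[Section 8]{hemelaer}.

\section{Covering dimension of petit \'etale toposes}

\subsection{The general bound}

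We call a scheme \emph{countable} if its affine open subschemes have countable coordinate rings. For a field $F$, we write $\cd_\A(F)$ for $\cd_\A$ of its absolute Galois group.

\begin{proposition}\label{prop:schemes}
Let $X$ be a countable quasi-compact quasi-separated scheme. Then $X_\etale$ is approximately finite, and
\begin{equation*}
\cohdim_\A(X_\etale)\leq\sup_{x\in X}\big(\dim\overline{\{x\}}+\cd_\A(k(x))\big).
\end{equation*}
\end{proposition}
\begin{proof}
The topos $X_\etale$ is coherent. It is generated by the affine schemes \'etale over $X$, and these form an essentially countable category. They are separated and of finite presentation over $X$, so they are decidable coherent objects with stalks of bounded size. Thus Proposition \ref{prop:af} applies.

By \cite[Expos\'e VIII, \S7]{sga4}, the points of $X_\etale$ are the geometric points of $X$. Their automorphism groups are the absolute Galois groups of the residue fields. A non-invertible morphism of stalk functors lies over a passage from a point of $X$ to a proper generization. Now apply Proposition \ref{prop:chains}.
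\end{proof}

\subsection{Varieties and arithmetic schemes}

\begin{theorem}\label{thm:etale}
Let $X$ be a scheme of Krull dimension $d\geq1$.
\begin{enumerate}
\item If $X$ is of finite type over a countable algebraically closed field, of any characteristic, then $\covdim_\Tors(X_\etale)=2d$.
\item If $X$ is of finite type over $\Z$ and $X(\R)=\varnothing$, then $\covdim_\Tors(X_\etale)=2d+1$. Without the condition on real points, the same holds for $\Tors_L$ with $L$ the set of odd primes.
\item If $X$ is a curve over a finite field, or the spectrum of the ring of integers of a totally imaginary number field, then $\covdim_\Ab(X_\etale)=3$.
\end{enumerate}
\end{theorem}
\begin{proof}
All the stated values are at least $2$. By Theorem \ref{thm:main}, it suffices to compute $\cohdim$. For the upper bounds we use Proposition \ref{prop:schemes} and the standard estimates of \cite[II, \S2--4]{serre}. Let $x\in X$ and $\delta=\dim\overline{\{x\}}$.

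In case (1), the field $k(x)$ has transcendence degree $\delta$ over an algebraically closed field. So $\cd_\Tors(k(x))\leq\delta$, and we get the bound $2d$.

In case (2), the field $k(x)$ has transcendence degree $\delta$ over a finite field, or $\delta-1$ over $\mathbb{Q}$. Its $\ell$-cohomological dimension is at most $\delta+1$, unless $\ell=2$ and $k(x)$ is formally real. For $\ell=2$ this uses Serre's theorem that a torsion-free profinite group has the same cohomological dimension as its open subgroups. If some $k(x)$ is formally real, then $X$ has a point over a real closed field, and hence over $\R$ by Tarski's theorem. This gives the bound $2d+1$.

In case (3), the residue fields are finite fields or global fields without real places. These have strict cohomological dimension $2$; for global fields this is a theorem of Tate, see \cite{nsw}. This gives the bound $3$.

For the lower bounds, we may assume that $X$ is reduced. Choose an irreducible regular open subscheme $U$ of dimension $d$ on which some odd prime $\ell$ is invertible, and a closed point $x\in U$. Absolute purity \cite{fujiwara} gives
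\begin{equation*}
\HH^{2d+q}(U,U\setminus\{x\};\mu_\ell^{\otimes d})\cong\HH^q(k(x),\Z/\ell).
\end{equation*}
The right side is nonzero for $q=0$, and also for $q=1$ if $k(x)$ is finite. This proves the lower bounds in all three cases.
\end{proof}

Written out, Theorem \ref{thm:etale} is a comparison theorem of the same form as Artin's.

\begin{corollary}
Let $X$ be as in Theorem \ref{thm:etale}(1), or as in Theorem \ref{thm:etale}(2) with $X(\R)=\varnothing$. There is a compact metrizable space $K$, of dimension $2d$ or $2d+1$ respectively, and a geometric morphism $\rho:\Sh(K)\to X_\etale$ with $\rho^*$ fully faithful, such that the following holds. For every \'etale $U\to X$, let $K_U$ be the \'etale space of $\rho^*U$. Then:
\begin{enumerate}
\item finite \'etale coverings of $U$ are equivalent to finite covering spaces of $K_U$;
\item $\HH^q_\etale(U,M)\cong\HH^q(K_U,\rho^*M)$ for all $q$ and all torsion sheaves $M$ on $X$.
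\end{enumerate}
No compactum of smaller dimension admits a geometric morphism with property (2).
\end{corollary}
\begin{proof}
Take a $\Tors$-model of least dimension. Property (2) is part of the definition, and (1) follows from the comparison in degrees $0$ and $1$, applied to the symmetric groups. The proof of Proposition \ref{prop:lower}, for subterminal $U$, uses only property (2). This gives the last statement.
\end{proof}

\begin{remark}
The models cannot in general be manifolds or finite complexes. A model $K$ of the projective line over $\overline{\mathbb{F}}_p$ has $\HH^2(K,\Z/\ell)\neq0$ for all primes $\ell\neq p$, while $\HH^2(K,\Z/p)=0$. So its integral cohomology is not finitely generated.
\end{remark}

\begin{remark}
Hemelaer's dimension is \'etale-local, and it equals $2$ for $\Spec(\Z)$. The covering dimension also takes the Galois groups of the residue fields into account, which leads to the value $3$ of arithmetic topology. The value $2$ reappears after strict henselization. The fraction field of $\Z_{(p)}^{\mathrm{sh}}$ has cohomological dimension $1$, so Proposition \ref{prop:schemes}, purity and Theorem \ref{thm:main} give $\covdim_\Tors(\Spec(\Z_{(p)}^{\mathrm{sh}})_\etale)=2$.
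\end{remark}

\end{document}
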